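# Derived brackets are the cycles of a tensor product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uchino proved that the derived brackets of a differential graded algebra $A$ over a binary quadratic operad $\mathcal P$ form an algebra over the Manin white product $\mathrm{Perm}\circ\mathcal P$. We show that the derived algebra is the algebra of cycles of $C\otimes A$, where $C$ is a fixed two-dimensional dg Perm-algebra. This proves the theorem without ever composing two derived brackets. The proof works for every operad over every commutative ring.

## 1. Introduction

Let $\mathcal P$ be a binary quadratic operad with even generators over a field of characteristic zero. Let $(A,d)$ be a dg $\mathcal P$-algebra. Each binary operation $[\,,]\in\mathcal P(2)$ has two *derived brackets* on the suspension $sA$:

$$
[sx,sy]_d=-(-1)^{|x|}\,s[dx,y],\qquad [sx,sy]^d=s[x,dy]. \tag{1}
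$$

The main result of [U1] is the following.

**Theorem A** (Uchino [U1, Theorem 3.2]). *The derived brackets make $sA$ a $\mathrm{Perm}\circ\mathcal P$-algebra.*

### Previous work

The Lie case is due to Koszul and Kosmann-Schwarzbach [K]. The associative case appears in Loday [L], and Aguiar [A] gave analogues for averaging operators. The operad $\mathrm{Perm}$ and the functor $\mathcal P\mapsto\mathrm{Perm}\otimes\mathcal P$ are due to Chapoton [C]. I know of three approaches to Theorem A and its averaging analogue.

1. **Composing the derived operations.** Uchino [U1] invokes Vallette's isomorphism $\mathrm{Perm}\circ\mathcal P\cong\mathrm{Perm}\otimes\mathcal P$ [V, Proposition 15] and writes down signed operations in all arities. He then needs three families of composition identities, whose verification is left to the reader. In [U2, §2.3] he recasts this by identifying a suspension of $\mathrm{Perm}$ inside the operad of commutative algebras with a differential. That argument also computes composites of derived products.

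2. **Presenting the operad.** Pei, Bai, Guo and Ni [PBGN] treat averaging operators through an explicit presentation by labelled trees. Gubarev and Kolesnikov [GK, §2.4] use a short induction on monomials. It rests on a theorem giving defining identities for $\mathrm{Perm}\otimes\mathcal P$ ([KV]; see [GK, Theorem 2.8]).

3. **Checking that a graph is closed.** For particular varieties, one constructs a hemisemidirect product and checks that the graph of an averaging operator is a subalgebra. See Das [D] for the associative case. This is the shortest of the three approaches and the closest to ours.

The idea of embedding a Leibniz algebra in a hemisemidirect product goes back to Kinyon and Weinstein [KW]. For general operads, [KV] and [GK] embed dialgebras and trialgebras in tensor products with a two-dimensional algebra. I borrow that idea. The algebra $C$ below, without its grading and differential, occurs in their work.

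### What is new

We put a differential on $C$. The graph of $d$ then becomes the kernel of a derivation of $C\otimes A$, so it is a subalgebra automatically. I have not found this observation in the literature.

It removes the composition identities of the first approach, the presentation and induction of the second, and the closure check of the third. Vallette's isomorphism is not needed either. The only algebra identities left to check are the Perm identities for the product $ab=\varepsilon(a)b$. The signs in (1) come out of the construction.

## 2. Definitions

We work with graded modules over a commutative ring $k$, with the Koszul sign rule. Operads are symmetric and graded, have zero differential, and live in arities $n\ge1$. See [LV] for generalities.

A *dg $\mathcal P$-algebra* is a $\mathcal P$-algebra $A$ with a map $d$ of odd degree such that $d^2=0$ and

$$
d\,\mu(x_1,\dots,x_n)=\sum_{i=1}^n(-1)^{|\mu|+|x_1|+\dots+|x_{i-1}|}\,\mu(x_1,\dots,dx_i,\dots,x_n) \tag{2}
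$$

for all $\mu\in\mathcal P(n)$. By (2), **the cycles of a dg algebra form a subalgebra.**

We write $sA=ks\otimes A$ and $sx=s\otimes x$, where $s$ is a symbol of the same degree as $d$. Usually this degree is $1$. Giving $s$ another odd degree only regrades the result and changes no sign.

**Perm.** A Perm-algebra has a product of degree zero satisfying

$$
a(bc)=(ab)c=(-1)^{|a||b|}(ba)c .
$$

The standard basis of $\mathrm{Perm}(n)$ is $e^n_1,\dots,e^n_n$, where $e^n_i$ is the product of all $n$ variables with the $i$-th placed last.

**The Hadamard product.** The operad $\mathcal Q\otimes\mathcal P$ has components $\mathcal Q(n)\otimes\mathcal P(n)$, with factorwise compositions and permutations. **If $C$ is a dg $\mathcal Q$-algebra and $A$ is a dg $\mathcal P$-algebra, then $C\otimes A$ is a dg $\mathcal Q\otimes\mathcal P$-algebra.** Indeed, let $q\otimes\mu$ act by

$$
(C\otimes A)^{\otimes n}\;\cong\;C^{\otimes n}\otimes A^{\otimes n}\xrightarrow{\;q\otimes\mu\;}C\otimes A. \tag{3}
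$$

These maps are composed and permuted factorwise, so they define an action. Both arrows commute with the differentials in the graded sense, so (2) holds.

**The white product.** Let $\mathcal Q$ and $\mathcal P$ be binary quadratic. The operad $\mathcal Q\circ\mathcal P$ is generated by $\mathcal Q(2)\otimes\mathcal P(2)$, subject to those relations of arity three that hold in $\mathcal Q\otimes\mathcal P$. This is the definition in [U1, Appendix A1]. So by definition there is a morphism of operads

$$
\mathcal Q\circ\mathcal P\longrightarrow\mathcal Q\otimes\mathcal P \tag{4}
$$

which is the identity in arity two. Some authors define the white product as the image of (4); see [KS] for the distinction. Our proof applies to both definitions.

## 3. The proof

**Theorem B.** *Let $\mathcal P$ be any operad and $(A,d)$ a dg $\mathcal P$-algebra. Then $sA$ is a $\mathrm{Perm}\otimes\mathcal P$-algebra, naturally in $A$, with operations*

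$$
(e^n_i\otimes\mu)(sx_1,\dots,sx_n)
=(-1)^{|\mu|+\sum_{j<i}(|x_j|+1)}\;
s\,\mu(dx_1,\dots,dx_{i-1},x_i,dx_{i+1},\dots,dx_n). \tag{5}
$$

*Proof.* Let $C=ku\oplus ks$ be the complex with $|u|=0$, $\partial u=s$ and $\partial s=0$. Let $\varepsilon\colon C\to k$ be the chain map with $\varepsilon(u)=1$ and $\varepsilon(s)=0$. Put

$$
ab=\varepsilon(a)\,b .
$$

This product is the chain map $\varepsilon\otimes\mathrm{id}$. Both $a(bc)$ and $(ab)c$ equal $\varepsilon(a)\varepsilon(b)c$, which is graded symmetric in $a,b$ because $\varepsilon$ vanishes on odd elements. So $C$ is a dg Perm-algebra.

Hence $C\otimes A$ is a dg $\mathrm{Perm}\otimes\mathcal P$-algebra, and its cycles form a $\mathrm{Perm}\otimes\mathcal P$-algebra $Z$. The differential of $C\otimes A$ is

$$
u\otimes y+s\otimes x\;\longmapsto\;u\otimes dy+s\otimes(y-dx).
$$

Since $d^2=0$, the cycles are exactly the elements

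$$
\hat x=u\otimes dx+s\otimes x,\qquad x\in A .
$$

Taking the $s$-component, $\hat x\mapsto sx$, is therefore a natural isomorphism of graded modules $Z\cong sA$. It makes $sA$ a $\mathrm{Perm}\otimes\mathcal P$-algebra.

It remains to read off the operations. On $C$, the operation $e^n_i$ applies $\varepsilon$ to every input except the $i$-th. So the $s$-component of $(e^n_i\otimes\mu)(\hat x_1,\dots,\hat x_n)$ is the single term

$$
(e^n_i\otimes\mu)(u\otimes dx_1,\;\dots,\;s\otimes x_i,\;\dots,\;u\otimes dx_n).
$$

Evaluating it by (3) moves $s$ to the left past $dx_{i-1},\dots,dx_1$ and $\mu$. This gives (5). $\square$

*Proof of Theorem A.* Restrict the action of Theorem B along (4). For an even binary operation $\mu=[\,,]$, formula (5) reads

$$
(e^2_2\otimes\mu)(sx,sy)=(-1)^{|x|+1}s[dx,y],\qquad
(e^2_1\otimes\mu)(sx,sy)=s[x,dy].
$$

So the generators of $\mathrm{Perm}\circ\mathcal P$ act by the derived brackets (1). $\square$

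## 4. Complements

Nothing in this section is needed for the proof above.

**Agreement with Uchino's action.** For even $\mu$, formula (5) is the operation

$$
s\mu\,(ds^{-1}\otimes\dots\otimes ds^{-1}\otimes s^{-1}\otimes ds^{-1}\otimes\dots\otimes ds^{-1}),
$$

with the lone $s^{-1}$ in position $i$. This is the operation used in [U1]. We therefore recover Uchino's representation in every arity, and his three families of composition identities follow from Theorem B.

**Why Perm appears.** Let $k$ be a field, and consider any associative dg product of degree zero on the complex $C$ with $uu=u$. For degree reasons, $ss=0$ and $us=\lambda s$ for some scalar $\lambda$. Differentiating $uu=u$ gives $su=(1-\lambda)s$. The equation $u(us)=(uu)s$ gives $\lambda^2=\lambda$. So the product is either ours or its opposite, and neither is commutative.

**The operad in Theorem B cannot be replaced by a proper quotient.** The following is the precise statement. Compare [U1, Proposition 3.6] and [KV, Lemma 3].

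**Proposition.** *An element of $\mathrm{Perm}(n)\otimes\mathcal P(n)$ that acts as zero on $sA$ for every dg $\mathcal P$-algebra $A$ is zero.*

*Proof.* We may assume the element is homogeneous. Write it as $\sum_i e^n_i\otimes\mu_i$. Let $A$ be the free dg $\mathcal P$-algebra on the complex with basis $x_1,\dots,x_n,dx_1,\dots,dx_n$. By (5),

$$
\sum_{i=1}^n\pm\,\mu_i(dx_1,\dots,x_i,\dots,dx_n)=0 .
$$

The module $A$ is graded by the number of occurrences of each of the $2n$ basis letters. The $n$ summands lie in different components, so each vanishes. A component in which $n$ distinct letters each occur once is a copy of $\mathcal P(n)$, by evaluation on those letters. Hence every $\mu_i$ is zero. $\square$
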